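# Haiman's conjectures in higher dimension hold exactly up to five points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haiman conjectured that the isospectral Hilbert scheme of $n$ points in $\mathbb A^d$ is normal and Cohen–Macaulay, and that polygraph rings are free over one coordinate alphabet. Normality and freeness were known to fail from $n=96$ for $d=3$, from $n=20$ for $d=4$, and from $n=10$ for $d\ge5$. We determine exactly when both conjectures hold. For every $d\ge3$, the isospectral Hilbert scheme is normal if and only if it is Cohen–Macaulay, if and only if $n\le5$. The polygraph ring with $\ell$ marks is free if and only if $n\le5$ or $\ell\le1$.

## 1. Introduction

We work over $\mathbb C$. Let $x_1,\dots,x_d$ be the coordinates on $\mathbb A^d$, and let $S=S_n$ be the coordinate ring of $n$ points $p_1,\dots,p_n\in\mathbb A^d$. Put
$$t_i=x_1(p_i),\qquad P=P_n=\mathbb C[t_1,\dots,t_n].$$
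By symmetry, all statements about $P$ hold for the other coordinate alphabets. Let $I_{ij}\subset S$ be the ideal of the locus $p_i=p_j$. Let $J=J_n\subset S$ be the ideal generated by the $\mathfrak S_n$-alternating polynomials.

The *isospectral Hilbert scheme* $X_{n,d}$ is the reduced fibre product, over $\operatorname{Sym}^n\mathbb A^d$, of $(\mathbb A^d)^n$ and the principal component of $\operatorname{Hilb}^n(\mathbb A^d)$. It is the blow-up of $J$ [H, Proposition 3.4.2 and §5.2]:
$$X_{n,d}=\operatorname{Proj}\bigoplus_{r\ge0}J^r .$$
The *polygraph ring* $R(n,\ell)=R(n,\ell;d)$ is the coordinate ring of the reduced subspace arrangement
$$\{(p_1,\dots,p_n,z_1,\dots,z_\ell)\in(\mathbb A^d)^{n+\ell}:\ \text{each mark } z_a \text{ equals some } p_i\}.$$

### Previous results

For $d=2$, Haiman [H] proved that $X_{n,d}$ is normal and Cohen–Macaulay and that $R(n,\ell;d)$ is free over $P$. He conjectured the same for all $d$ [H, Conjectures 5.2.1 and 5.2.2]. A theorem of Lee [L] shows that $X_{9,8}$ is not Cohen–Macaulay.

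The strongest results on normality and freeness are due to Ercan [E]. Set $N(3)=96$, $N(4)=20$ and $N(d)=10$ for $d\ge5$. The main theorem of [E] shows that for $n\ge N(d)$:

- $X_{n,d}$ is not normal or seminormal, and fails Serre's condition $R_1$;
- $R(n,\ell;d)$ is not free for sufficiently large $\ell$;
- $J^r$ is neither integrally closed nor free for sufficiently large $r$.

No explicit bound on $\ell$ or $r$ is given. For finitely many $n$, including $10$, $20$ and $96$, it is also shown there that $\operatorname{pd}_PR(n,\ell;d)=n-2$ for suitable $d$ and large $\ell$. Problem 1.1 of [E] asks for the least $n$ at which $X_{n,3}$, respectively $X_{n,4}$, is not normal.

Escofet, Riener and Verdure [ERV] showed that $J$ is radical for $n\le4$ and list $n=5$ as open. Their conjecture on hook Specht ideals predicts that $J$ is always radical.

### New results

**Theorem A.** For $n,d\ge1$ the following are equivalent.

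1. $d\le2$ or $n\le5$.
2. $X_{n,d}$ is normal.
3. $X_{n,d}$ is seminormal.
4. $X_{n,d}$ is Cohen–Macaulay.
5. $X_{n,d}$ satisfies Serre's condition $(S_2)$.
6. $J$ is radical.
7. $J^r$ is integrally closed for some, equivalently every, $r\ge1$.
8. $J^r$ is free over $P$ for some, equivalently every, $r\ge1$.

When these conditions hold, $J^r=\bigcap_{i<j}I_{ij}^r$ for all $r$.

**Theorem B.** The ring $R(n,\ell;d)$ is free over $P$ if and only if
$$d\le2\quad\text{or}\quad n\le5\quad\text{or}\quad\ell\le1 .$$
In every other case its projective dimension over $P$ is $n-2$ if $n$ is even, and is $n-3$ or $n-2$ if $n$ is odd.

The case $d\le2$ is Haiman's. For $d\ge3$, the thresholds $96$, $20$ and $10$ for non-normality and non-freeness are all replaced by $6$. The unspecified number of marks is replaced by $2$, and the unspecified exponent by $1$. All three values are optimal. This solves Problem 1.1 of [E], disproves the hook conjecture of [ERV], and settles the open case $n=5$ of [ERV].

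The normality failure at six points is a failure of $(S_2)$; the condition $R_1$ holds for $n\le9$ by [E]. We do not determine the least length at which $R_1$ fails for $d=3,4$.

The basic counterexample is a product of three volumes of tetrahedra. Write $[q_1q_2q_3q_4]$ for the $4\times4$ determinant with rows $(1,x_1(q_i),x_2(q_i),x_3(q_i))$, and abbreviate $p_i$ to $i$ inside brackets. Then
$$f=[1234]\,[1256]\,[3456]$$
vanishes whenever two of the six points coincide, but $f\notin J$. The positive result for five points uses the invariant theory of four skew forms in five variables.

### Results used

Besides Haiman's results, classical invariant theory and the Hochster–Roberts theorem, we use two published theorems.

**(JK)** [JK, Theorem 1.2]. For $k\le8$, the locus of length-$k$ subschemes of $\mathbb A^d$ supported at the origin has dimension $(k-1)(d-1)$. We need only $k\le6$.

**(VdB)** Van den Bergh's criterion, in the form [ŠV, Theorem 4.4.3]. Let $G$ be a connected reductive group, and let $W$ be a representation containing a point with closed orbit and finite stabilizer. Let $\gamma_1,\dots,\gamma_N$ be the weights of $W^*$, with multiplicity, and let $\theta$ be the sum of the positive roots. Suppose $U$ is irreducible with highest weight $\chi$, and
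$$\chi+\theta\in\Sigma:=\Big\{\sum a_i\gamma_i:-1<a_i\le0\Big\}.$$
Then $(\mathbb C[W]\otimes U^*)^G$ is a Cohen–Macaulay $\mathbb C[W]^G$-module.

## 2. Standard reductions

For a polynomial $\phi$ on $\mathbb A^d$, possibly with coefficients in $S$, put
$$\underline\phi=(\phi(p_1),\dots,\phi(p_n))\in S^n .$$
The ideal $J$ is generated by the determinants $\Delta(\phi_1,\dots,\phi_n)=\det(\underline\phi_1,\dots,\underline\phi_n)$.

Restriction to the components embeds $R(n,\ell)$ in $S\otimes(\mathbb C^n)^{\otimes\ell}$. Its image is the $S$-span of the tensors $\underline\phi_1\otimes\dots\otimes\underline\phi_\ell$. We write $e_1,\dots,e_n$ for the standard basis of $\mathbb C^n$.

These modules are nonnegatively graded. Hence flatness over $P$ is equivalent to freeness, and projective dimension is detected by $\operatorname{Tor}^P(-,\mathbb C)$. The arguments in the next lemma go back to [H]; see also [E].

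**Lemma 1.**

(a) $R(n,\ell)$ is an $S$-module summand of $R(n,\ell+1)$, and $J^r$ is an $S$-module summand of $R(n,nr)$.

(b) For $m\le n$ there is a principal localization $S'$ of $S_n$, faithfully flat over $S_m$, with $J_nS'=J_mS'$. In particular, an open subset of $X_{n,d}$ is faithfully flat over $X_{m,d}$. Moreover,
$$\operatorname{pd}_{P_m}R(m,\ell)\le\operatorname{pd}_{P_n}R(n,\ell).$$

(c) If $J^r$ is free over $P$, then $J^r=\bigcap_{i<j}I_{ij}^r$, and this ideal is integrally closed.

*Proof.* (a) Forgetting the last mark has the section $z_{\ell+1}=p_1$. Antisymmetrizing in each of $r$ blocks of $n$ marks is an idempotent endomorphism of $R(n,nr)$, with image $J^r\cdot(e_1\wedge\dots\wedge e_n)^{\otimes r}$.

(b) It suffices to treat $m=n-1$. The polynomial $h=\prod_{i<n}(t_n-t_i)$ is monic in $t_n$, so $S'=S_n[1/h]$ is faithfully flat over $S_{n-1}$. Laplace expansion gives $J_n\subset J_{n-1}S_n$. The polynomial $\psi=\prod_{i<n}(x_1-t_i)$ has $\underline\psi=he_n$, so $hJ_{n-1}\subset J_n$.

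The idempotent $\prod_a(1-\psi(z_a)/h)$ splits off $R(n-1,\ell)\otimes_{S_{n-1}}S'$ from $R(n,\ell)[1/h]$. The $i$-th Tor of this summand against $P_n/(t_1,\dots,t_{n-1})$ is
$$\operatorname{Tor}_i^{P_{n-1}}(R(n-1,\ell),\mathbb C)\otimes_{S_{n-1}}S'.$$
Faithful flatness gives the inequality.

(c) Let $\psi_k=\prod_{i<k}\kappa_{ik}(x-p_i)$, where the $\kappa_{ik}$ are arbitrary linear forms. The determinant $\Delta(\psi_1,\dots,\psi_n)$ is triangular, so
$$\prod_{i<j}I_{ij}\subset J\subset\bigcap_{i<j}I_{ij}.$$
A height-one prime of $P$ contains at most one difference $t_i-t_j$ with $i<j$. So $J^r$ and $\bigcap I_{ij}^r$ have the same localization at each such prime. A free $P$-module is the intersection of these localizations, which gives the equality. Each $I_{ij}^r$ is integrally closed. ∎

**Lemma 2.** $R(n,0)$ and $R(n,1)$ are free over $P$.

*Proof.* We have $R(n,0)=S$. Let $M_k\subset R(n,1)\subset S^n$ consist of the vectors whose first $k-1$ entries vanish. The $k$-th entry identifies $M_k/M_{k+1}$ with an ideal contained in $\bigcap_{i<k}I_{ik}$. The vectors $\underline\psi_k$ above show that this ideal contains $\prod_{i<k}I_{ik}$.

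Use the coordinates $p_k$ and $p_i-p_k$ for $i\neq k$. The ideals $I_{ik}$ involve disjoint sets of variables, so their product equals their intersection. This product is a tensor product over $\mathbb C$ of $n$ graded modules, each torsion-free over one of the rings $\mathbb C[t_k]$, $\mathbb C[t_i-t_k]$. It is therefore free over $P$, and so is $R(n,1)$. ∎

## 3. Two marks

In this section $d\ge3$ and $n=2m\ge6$. Let $\mathfrak d=\sum I_{ij}$ be the ideal of the small diagonal. Put $e_{ij}=e_i\otimes e_j$, and let $s_i$ be the transposition $(2i-1\ \,2i)$. We use the following observation twice.

> $(*)$ If a polynomial changes sign under each of $s_1,\dots,s_m$, then each of its monomials has degree at least $m$ in the coordinates of $p_1,\dots,p_n$.

Indeed, such a polynomial vanishes when $p_{2i-1}=p_{2i}=0$, for each $i$.

**Proposition 3.** Let
$$F=\prod_{i=2}^m[1,2,2i-1,2i].$$
The class $\xi$ of $Fe_{12}$ in $N=S^{n^2}/R(n,2)$ is nonzero and is killed by a power of $\mathfrak d$.

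*Proof.* **The class is nonzero.** Suppose that $H(p;z_1,z_2)$ represents $Fe_{12}$. We may take $H$ homogeneous of degree $3(m-1)$.

Let $\mathfrak S_n$ permute the $p_i$ and fix the marks. On $S^{n^2}$ this action is $\sigma(ge_{ij})=\sigma(g)e_{\sigma i,\sigma j}$. Each $s_i$ with $i\ge2$ negates $Fe_{12}$. Hence
$$H'=2^{1-m}\prod_{i=1}^m(1-s_i)\,H\quad\text{represents}\quad Fe_{12}-s_1(F)e_{21}.$$
By $(*)$, the degree of $H'$ in $(z_1,z_2)$ is at most $3(m-1)-m=2m-3$.

Place the points on two skew lines:
$$p_{2i-1}=(i,0,0),\qquad p_{2i}=(0,i,1)\qquad(1\le i\le m),$$
with all further coordinates zero. Here $[1,2,2i-1,2i]=(i-1)^2$, so $F\ne0$. The polynomial
$$\gamma(u,v)=H'\big(p;(u,0,0),(0,v,1)\big)$$
vanishes on the grid $\{1,\dots,m\}^2$ except at $(1,1)$, where it is nonzero. Its mixed finite difference of order $(m-1,m-1)$ over this grid is therefore $\gamma(1,1)\ne0$. But that difference is zero, because $\deg\gamma<2m-2$. This is a contradiction.

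**The support of the class.** Put
$$\Theta(z_1,z_2)=\prod_{i=3}^m[z_1,z_2,2i-1,2i].$$
Since $m\ge3$, we have $\Theta(p_i,p_j)=0$ unless $i,j$ are distinct elements of $\{1,2,3,4\}$. For such $i,j$, let $\xi_{ij}\in N$ be the class of $[1234]\,\Theta(p_i,p_j)\,e_{ij}$. Thus $\xi=\xi_{12}$.

Let $\phi\in S[x_1,\dots,x_d]$. Multiply $\phi(z_1)\Theta$ by the bracket $[1234]$ with $p_i,p_j$ replaced by $z_1,z_2$. The resulting element of $R(n,2)$ gives
$$\phi(p_i)\,\xi_{ij}=\phi(p_j)\,\xi_{ji}.\tag{1}$$
Multiplying $\phi(z_2)\Theta$ by the bracket $[1234]$ with $p_i$ replaced by $z_1$ gives
$$\sum_{j\le4,\ j\ne i}\phi(p_j)\,\xi_{ij}=0.\tag{2}$$

By (1), $\xi_{ij}=\xi_{ji}$ and $I_{ij}\xi_{ij}=0$. Take $\phi=1$ in (2), add the equations for $i=1,2$, and subtract those for $i=3,4$. This gives $\xi_{12}=\xi_{34}$. Next take $i=1$ and $\phi=\kappa(x-p_3)\kappa'(x-p_4)$ in (2), with $\kappa,\kappa'$ linear forms. This gives $I_{23}I_{24}\xi=0$.

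So $I_{12}+I_{34}+I_{23}I_{24}$ kills $\xi$, and $p_1=p_2=p_3=p_4$ on its support. The same argument applies with any pair $(2i-1,2i)$, $i\ge2$, in place of $(3,4)$. The support thus lies in the small diagonal. ∎

**Corollary 4.** Let $d\ge3$, $n\ge6$ and $\ell\ge2$. Then $n-3\le\operatorname{pd}_PR(n,\ell)\le n-2$, and the value is $n-2$ when $n$ is even.

*Proof.* Let $n$ be even, and put $\mathfrak q=(t_2-t_1,\dots,t_n-t_1)$. By Proposition 3, some nonzero multiple of $\xi$ is killed by $\mathfrak q$. Since $S^{n^2}$ is free over $P$, the Koszul complex gives
$$\operatorname{Tor}^P_{n-2}(R(n,2),P/\mathfrak q)\cong\operatorname{Tor}^P_{n-1}(N,P/\mathfrak q)\cong(0:_N\mathfrak q)\ne0 .$$
Lemma 1(a),(b) now gives all the lower bounds.

The upper bound is proved as in [E]. Translating by $-p_1$ writes $R(n,\ell)=\mathbb C[p_1]\otimes R^0$. Here $R^0$ is a submodule of a free module over $\mathbb C[t_2-t_1,\dots,t_n-t_1]$, a ring of global dimension $n-1$. So $R^0$ has projective dimension at most $n-2$. ∎

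## 4. Six points

Let $n=6$ and $d\ge3$. Put
$$(\phi_1,\dots,\phi_6)=(1,x_1,x_2,x_3,x_1^2,x_2^2),\qquad a=\Delta(\phi_1,\dots,\phi_6).$$
The polynomial $a$ is nonzero of degree $7$. The ring $\mathcal O=S[J/a]=\bigcup_rJ^r/a^r$ defines an affine chart of $X_{6,d}$. Recall that $f=[1234][1256][3456]$.

**Proposition 5.**

(a) $\mathfrak d^kf\subset J$ for some $k$.

(b) $fa^{r-1}\notin J^r$ for every $r\ge1$. In particular, $f/a\notin\mathcal O$.

(c) $(f/a)^k\in\mathcal O$ for all sufficiently large $k$.

*Proof.* (a) The $S$-linear map $u\otimes v\mapsto\det(u,v,\underline1,\underline x_1,\underline x_2,\underline x_3)$ sends $R(6,2)$ into $J$ and sends $Fe_{12}$ to $f$. Apply Proposition 3.

(b) Setting the extra coordinates to zero reduces us to $d=3$. Six distinct monomials in three variables have total degree at least $0+1+1+1+2+2=7$. Suppose that
$$fa^{r-1}=\sum_\nu g_\nu\Pi_\nu,$$
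where each $\Pi_\nu$ is a product of $r$ determinants of monomials. The left side has degree $7r+2$, so we may assume $\deg g_\nu\le2$.

Each of $s_1,s_2,s_3$ fixes $f$. It therefore multiplies the left side by $(-1)^{r-1}$, while it multiplies each $\Pi_\nu$ by $(-1)^r$. Hence we may replace $g_\nu$ by $\frac18(1-s_1)(1-s_2)(1-s_3)g_\nu$. This is zero by $(*)$, a contradiction.

(c) Let $\mathsf M=(\phi_j(p_i))_{i,j}$, so that $\det\mathsf M=a$. Let $w_i\in\operatorname{Frac}(S)^2$ consist of the last two entries of the $i$-th column of $\mathsf M^{-1}$. Cramer's rule gives
$$\sum_i\phi(p_i)\,w_i\in\mathcal O^2\quad\text{for every polynomial }\phi.\tag{3}$$
Jacobi's complementary minor formula gives $\det(w_1,w_2)=\pm[3456]/a$, and similarly for the other pairs. Thus
$$f/a=\pm a^2\det(w_1,w_2)\det(w_3,w_4)\det(w_5,w_6).\tag{4}$$
(The right side is a classical Joubert-type invariant of the six Gale dual points on the line.)

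Let $\kappa,\kappa'$ be linear forms on $\mathbb C^2$. Put $\mathsf D=\operatorname{diag}(\kappa(w_i))$ and $\mathsf v=(\kappa'(w_i))_i$. By (3), the matrix $\mathsf M^{T}\mathsf D\mathsf M$ and the vector $\mathsf M^{T}\mathsf v$ have entries in $\mathcal O$. So does
$$\mathsf M\operatorname{adj}(\mathsf M^{T}\mathsf D\mathsf M)\,\mathsf M^{T}\mathsf v=a^2\operatorname{adj}(\mathsf D)\,\mathsf v .$$
In other words,
$$a^2\,\kappa'(w_i)\prod_{j\ne i}\kappa(w_j)\in\mathcal O.\tag{5}$$

Now regard $w_1,\dots,w_6$ as homogeneous coordinates on $(\mathbb P^1)^6$. Let $\Lambda$ be the space of sections of the line bundle of multidegree $(1,\dots,1)$ spanned by the forms $\kappa'(w_i)\prod_{j\ne i}\kappa(w_j)$. The open sets $\{\prod_j\kappa(w_j)\ne0\}\cong\mathbb A^6$ cover $(\mathbb P^1)^6$. On each of them, the ratios $\kappa'(w_i)/\kappa(w_i)$ include a system of affine coordinates. Hence $\Lambda$ defines a closed embedding.

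By Serre vanishing, for large $k$ every form of multidegree $(k,\dots,k)$ is a homogeneous polynomial of degree $k$ in elements of $\Lambda$. Apply this to the $k$-th power of the product of determinants in (4), and use (5). ∎

**Corollary 6.** Let $d\ge3$ and $n\ge6$. Then $X_{n,d}$ is not seminormal and fails $(S_2)$. The ideal $J$ is not radical, and no power $J^r$ with $r\ge1$ is integrally closed or free over $P$.

*Proof.* First let $n=6$. By Proposition 5(b),(c), there is a largest $k\ge1$ with $u=(f/a)^k\notin\mathcal O$. Then $u^2,u^3\in\mathcal O$, so $\mathcal O$ is not seminormal.

Let $Y\subset X_{6,d}$ be the preimage of the small diagonal. The map to the Hilbert scheme is finite, so (JK) gives $\dim Y\le d+5(d-1)=\dim X_{6,d}-5$. By Proposition 5(a), $f$ is a section of the invertible sheaf $J\mathcal O_X$ away from $Y$. By Proposition 5(b), it does not extend across $Y$. Hence $(S_2)$ fails.

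The section does extend on the normalization, so $f\in\overline J$. Therefore
$$fa^{r-1}\in\overline{J^r}\setminus J^r\qquad(r\ge1).$$

For $n>6$, take $S'$ from Lemma 1(b) with $m=6$. The condition $(S_2)$ descends along faithfully flat maps, so it fails for $X_{n,d}$. Faithful flatness also gives $f/a\notin\mathcal O\otimes_{S_6}S'$ and $fa^{r-1}\notin J_6^rS'=J_n^rS'$. So $X_{n,d}$ is not seminormal and $J_n^r$ is not integrally closed. Radical ideals are integrally closed, so $J_n$ is not radical. Lemma 1(c) excludes freeness. ∎

## 5. Five points

In this section $n=5$ and $d$ is arbitrary. We study one ring $B$ that does not depend on $d$: the ordered multiplication chart, which also appears in [E]. We prove that $B$ is Cohen–Macaulay and then recover all polygraph rings from it by taking invariants.

The relation between quintic algebras and quadruples of skew forms is due to Wright–Yukie [WY] and Bhargava [B]. We prove the facts about it that we need.

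### 5.1 The ring $B$

Let
$$V=\mathbb C^4,\qquad \hat V=\mathbb C\oplus V,\qquad L=\Big\{c\in\mathbb C^5:\sum c_i=0\Big\}.$$
Let $\operatorname{pr}:\mathbb C^5\to L$ be the projection along $\mathbf 1=(1,\dots,1)$. Let $\mathcal G$ be the variety of isomorphisms $g=(g_1,\dots,g_5):V\to L$. The groups $GL(V)$ and $\mathfrak S_5$ act on it.

Extend $g$ to $\hat g:\hat V\to\mathbb C^5$ by $1\mapsto\mathbf 1$. Pulling back the coordinatewise product makes $\hat V$ a commutative algebra with unit $1$, in which $V$ is the trace-zero subspace. Write its product as
$$uv=\alpha(u,v)+\beta(u,v)\qquad(u,v\in V),$$
with $\alpha(u,v)\in\mathbb C$ and $\beta(u,v)=g^{-1}\operatorname{pr}(g(u)g(v))\in V$.

Define subrings $C\subset B\subset\mathbb C[\mathcal G]$ as follows. The ring $C$ is generated by the coordinates of $\beta$, and
$$B=C[\,g_i(v):1\le i\le5,\ v\in V\,].$$
Scaling $g$ grades these rings, with all generators in degree one. The ring $B$ is a domain of dimension $16$.

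The tensor $\beta$ lies in the traceless part of $\operatorname{Sym}^2V^*\otimes V$, so the degree-one piece $C_1$ is an irreducible $GL(V)$-module. Computing the trace of multiplication by $uv$ in two ways gives
$$5\alpha(u,v)=2\alpha(u,v)+\operatorname{tr}\beta(u,\beta(v,-)).$$
So $\alpha$ has coordinates in $C$.

Regard the $g_i$ as points of $V^*$. Since
$$g_i(u)g_i(v)=\alpha(u,v)+g_i(\beta(u,v)),\tag{6}$$
every polynomial $\phi$ on $V^*$ satisfies $(\phi(g_i))_i=\hat g(\hat\phi)$ for some $\hat\phi\in C\otimes\hat V$. It follows that every power sum $\sum_i\phi(g_i)$ lies in $C$. It also follows that every alternating polynomial in $g_1,\dots,g_5$ lies in $\det(g)\,C$.

For a partition $\lambda$ of $5$, let $S^\lambda$ be the Specht module and put $B_\lambda=\operatorname{Hom}_{\mathfrak S_5}(S^\lambda,B)$.

**Lemma 7.** We have $B^{\mathfrak S_5}=C$. The $C$-module $B_\lambda$ is generated by its piece of degree $5-\lambda_1$, and this piece is an irreducible $GL(V)$-module. If $\lambda$ is a hook, then $B_\lambda$ is free over $C$.

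*Proof.* Let $\mathfrak S_{5-k}$ permute the indices greater than $k$. Its polynomial invariants are generated by the coordinates of $g_1,\dots,g_k$ and the power sums. By averaging and (6), $B^{\mathfrak S_{5-k}}$ is spanned over $C$ by the products
$$\prod_{i\in I}g_i(v_i),\qquad I\subset\{1,\dots,k\},\quad v_i\in V.$$
The case $k=0$ gives the first assertion.

Now put $k=5-\lambda_1$. The module $S^\lambda$ has a nonzero $\mathfrak S_j$-fixed vector exactly when $j\le\lambda_1$. So the $\lambda$-isotypic part of $B$ is spanned by translates of its $\mathfrak S_{5-k}$-invariants, and products with $|I|<k$ have no $\lambda$-component. Hence $B_\lambda$ is generated in degree $k$ by a quotient of
$$\operatorname{Hom}_{\mathfrak S_5}\!\Big(S^\lambda,\operatorname{Ind}_{\mathfrak S_k\times\mathfrak S_{5-k}}^{\mathfrak S_5}(V^{\otimes k}\boxtimes\mathbb C)\Big)\cong\mathbf S_{(\lambda_2,\lambda_3,\dots)}V.$$
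The isomorphism follows from Schur–Weyl duality and Pieri's rule. This Schur module is irreducible.

The group $\mathfrak S_5$ acts faithfully on the domain $B$, so $B_\lambda$ has rank $\dim S^\lambda$. For a hook, the rank and the number of generators are both $\binom4k$, so the module is free. ∎

The only non-hook partitions of $5$ are $(3,2)$ and $(2,2,1)$. We identify the corresponding modules with modules of covariants.

### 5.2 Covariants of four skew forms

Let $E=\mathbb C^5$, $G=SL(E)$ and $W=\operatorname{Hom}(V,\Lambda^2E)$. Write $A\in W$ as $v\mapsto A_v$. Identify $\Lambda^5E=\mathbb C$ and $\Lambda^4E=E^*$. Let $M(U)=(\mathbb C[W]\otimes U)^G$ be the module of equivariant polynomial maps $W\to U$. With $\iota$ denoting contraction, define
$$Q_{uv}=A_u\wedge A_v\in E^*,\qquad K_{uvw}=\iota_{Q_{uv}}A_w\in E,\qquad T_{uvwu'v'}=\langle Q_{u'v'},K_{uvw}\rangle\in\mathbb C.$$
These have degrees $2$, $3$ and $5$ in $A$.

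**Lemma 8.** The $T$'s generate the ring $\mathbb C[W]^G$. Over this ring, the $Q$'s generate $M(E^*)$ and the $K$'s generate $M(E)$.

*Proof.* Regard an element of $M(E^*)$ as an invariant that is linear in an extra vector $e$, and an element of $M(E)$ as an invariant that is linear in an extra covector $\zeta$.

By the first fundamental theorem for $SL(E)$, the three spaces are spanned by contractions described by graphs. A *vertex* is a determinant with five slots. An *edge* labelled $v\in V$ is a copy of $A_v$, whose two indices fill two slots. Loops are allowed. For $M(E^*)$, one slot is filled by $e$. For $M(E)$, one edge ends at $\zeta$ instead of at a vertex.

If every vertex has two loops, the graph is a product of $T$'s and at most one $Q$ or $K$. By descending induction on the number of loops, it suffices to show that any other graph $\Gamma$ is a linear combination of graphs of the same degree with more loops. Write $\equiv$ for equality modulo such graphs.

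Consider a vertex with $k$ loops, labelled $u_1,\dots,u_k$, and a non-loop edge labelled $v$. For $\eta\in E^*$ and $b_j\in E$, the vanishing of $\Lambda^6E$ gives
$$\iota_\eta\big(A_v\wedge A_{u_1}\wedge\dots\wedge A_{u_k}\wedge b_1\wedge\dots\wedge b_{4-2k}\big)=0 .$$
Let $\eta$ stand for the far end of the edge $v$, and let the $b_j$ stand for the remaining slots of the vertex. The terms in which $\eta$ contracts some $b_j$ keep all the old loops and turn $v$ into a loop. Hence
$$\Gamma+\sum_{i=1}^k\Gamma^{(u_i\,v)}\equiv0,\tag{7}$$
where $\Gamma^{(u_i\,v)}$ is the same graph with these two labels exchanged. This has three consequences.

- If some vertex has no loop, then $\Gamma\equiv0$.
- At a vertex with one loop, the class of $\Gamma$ is alternating in the labels of all edges at that vertex, including the loop.
- At a vertex with two loops and a non-loop edge, $\Gamma\equiv0$ whenever the three labels are equal.

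So suppose every vertex has a loop and some vertex $\nu$ has exactly one. At least two edges join $\nu$ to other vertices.

Suppose one of them leads to a vertex $\nu'$ with exactly one loop. Then the class of $\Gamma$ is alternating in all edges at $\nu$ or $\nu'$. One of these two vertices does not contain $e$, and so has four edges. The loop of the other is a fifth. Since $\dim V=4$, we get $\Gamma\equiv0$.

Otherwise two edges at $\nu$ lead to two distinct vertices with two loops each. The graph is symmetric in the two loop labels at each of these. By polarization, we may assume that these labels are $u,u$ at the first and $u',u'$ at the second.

As a function of the labels of the two edges and of the loop at $\nu$, the class of $\Gamma$ is an alternating trilinear map on $V$. It vanishes when an argument equals $u$ or $u'$. For independent $u,u'$, it factors through the two-dimensional space $V/\langle u,u'\rangle$, and so is zero. It depends polynomially on $u,u'$, so it is zero for all $u,u'$. ∎

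### 5.3 A symmetric point of $W$

Take indices modulo $5$, and let $\varepsilon_0,\dots,\varepsilon_4$ be a basis of $E$. Put $\pi_i=(\varepsilon_{i-1}+\varepsilon_{i+1})\wedge\varepsilon_i$. Then $\sum\pi_i=0$. Define an injective linear map $\pi:L\to\Lambda^2E$ by
$$\pi(c)=\sum_ic_i\pi_i=\sum_iy_i\,\varepsilon_i\wedge\varepsilon_{i+1},\qquad y_i=c_{i+1}-c_i .$$

**Lemma 9.**

(a) There is a representation $\rho:\mathfrak S_5\to G$ with $\pi(\sigma c)=\operatorname{sgn}(\sigma)\rho(\sigma)\pi(c)$. It makes $E$ isomorphic to $S^{(3,2)}$.

(b) The set $W^\circ=G\cdot\{\pi\circ g:g\in\mathcal G\}$ is open and dense in $W$. Its points have closed $G$-orbits and finite stabilizers, and $\mathbb C[W]^G\ne\mathbb C$.

*Proof.* We have
$$\pi(c)\wedge\pi(c)=2\sum_iy_iy_{i+2}\;\varepsilon_i\wedge\varepsilon_{i+1}\wedge\varepsilon_{i+2}\wedge\varepsilon_{i+3}.\tag{8}$$
This vanishes exactly when $y$ is supported on two adjacent indices. Since $\sum y_i=0$, the decomposable bivectors in $\pi(L)$ are precisely the multiples of the $\pi_i$.

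Suppose $h\in G$ preserves each line $\mathbb C\pi_i$. Then it preserves the planes $\Pi_i=\langle\varepsilon_i,\varepsilon_{i-1}+\varepsilon_{i+1}\rangle$. It therefore preserves the five coordinate hyperplanes $\Pi_i+\Pi_{i+1}$, and so is diagonal. Preserving $\Pi_i$ forces its eigenvalues on $\varepsilon_{i-1}$ and $\varepsilon_{i+1}$ to agree. So $h$ is scalar. If $h$ fixes each $\pi_i$, then $h^2=h^5=1$, so $h=1$.

(a) It follows that for each $\sigma$ there is at most one $\rho(\sigma)\in G$ with $\rho(\sigma)\pi_i=\operatorname{sgn}(\sigma)\pi_{\sigma i}$ for all $i$. It is enough to construct it for generators of $\mathfrak S_5$. For the five-cycle, take $\varepsilon_i\mapsto\varepsilon_{i+1}$. For the transposition $(2\,3)$, take
$$\varepsilon_0\mapsto\varepsilon_0-\varepsilon_1-\varepsilon_4,\quad
\varepsilon_1\mapsto-\varepsilon_1,\quad
\varepsilon_2\mapsto\varepsilon_2+\varepsilon_4,\quad
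\varepsilon_3\mapsto\varepsilon_1+\varepsilon_3,\quad
\varepsilon_4\mapsto-\varepsilon_4 .$$
This has determinant $1$ and sends $(\pi_0,\pi_1,\pi_2,\pi_3,\pi_4)$ to $-(\pi_0,\pi_1,\pi_3,\pi_2,\pi_4)$.

Now (8) is an equivariant quadratic map $L\to E^*$. Its components $(c_{i+1}-c_i)(c_{i+3}-c_{i+2})$ are Specht polynomials of shape $(3,2)$. They are linearly independent, as one sees by taking $y$ supported on $\{i,i+2\}$. Since $\dim S^{(3,2)}=5$, we get $E\cong S^{(3,2)}$.

(b) The set $W^\circ$ is an orbit of $GL(V)\times G$. The stabilizer of $\pi\circ g$ injects into $G$, and its image permutes the five lines $\mathbb C\pi_i$. By the above, it is finite. Since $\dim(GL(V)\times G)=40=\dim W$, the orbit is open and affine.

Its complement is therefore a nonempty hypersurface. The equation of this hypersurface is $G$-invariant, because $G$ is connected and has no nontrivial characters. So the closure of a $G$-orbit in $W^\circ$ stays in $W^\circ$. All these orbits have the same dimension, so they are closed. ∎

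### 5.4 The Cohen–Macaulay property of $B$

**Proposition 10.** The ring $B$ is Cohen–Macaulay.

*Proof.* For $U=\mathbb C,E^*,E$, put $s=0,2,3$ respectively. By Lemma 8, a homogeneous $H\in M(U)$ has degree $5k+s$ for some $k$. Define
$$\Phi(H)(g)=\frac{H(\pi\circ g)}{\det(g)^k}.$$
This has degree $k+s$ in $g$. The map $\Phi$ is compatible with multiplication by invariants, and it is injective by Lemma 9(b). In particular it does not kill all the $T$'s, since $\mathbb C[W]^G\neq\mathbb C$. Hence it does not kill all the $Q$'s or all the $K$'s.

By Lemma 9(a), each $T(\pi\circ g)$ is an alternating polynomial in the $g_i$. So the $\Phi(T)$ span a nonzero $GL(V)$-submodule of $C_1$, which must be all of $C_1$. By Lemma 8,
$$\Phi:\mathbb C[W]^G\xrightarrow{\ \sim\ }C .$$

Similarly, the $\Phi(Q)$ span a nonzero $GL(V)$-submodule of the degree-two piece of $(B\otimes E^*)^{\mathfrak S_5}\cong B_{(3,2)}$. The $\Phi(K)$ span a nonzero $GL(V)$-submodule of the degree-three piece of $(B\otimes E\otimes\operatorname{sgn})^{\mathfrak S_5}\cong B_{(2,2,1)}$. By Lemma 7, these pieces are irreducible and generate the modules. Lemma 8 therefore gives isomorphisms of $C$-modules
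$$M(E^*)\cong B_{(3,2)},\qquad M(E)\cong B_{(2,2,1)}.$$

The ring $C$ is Cohen–Macaulay by the Hochster–Roberts theorem. For the two modules we apply (VdB); Lemma 9(b) supplies the required point.

Let $\omega_1,\dots,\omega_5$ be the weights of $E$. The weights of $W^*$ are the $-(\omega_i+\omega_j)$ for $i<j$, each with multiplicity four, and their sum is zero. Hence $\Sigma$ contains every sum $\sum_{i<j}c_{ij}(\omega_i+\omega_j)$ with all $|c_{ij}|<2$.

For $\chi=\omega_1$ we have $\chi+\theta=(5,2,0,-2,-4)$. This is such a sum, with the following coefficients.

| $ij$ | 12 | 13 | 14 | 15 | 23 | 24 | 25 | 34 | 35 | 45 |
|---|---|---|---|---|---|---|---|---|---|---|
| $4c_{ij}$ | 7 | 7 | 4 | 2 | 7 | 0 | −6 | −7 | −7 | −5 |

The substitution $\omega_i\mapsto-\omega_{6-i}$ gives the case $\chi=-\omega_5$. So $M(E^*)$ and $M(E)$ are Cohen–Macaulay. They are torsion-free, hence maximal Cohen–Macaulay.

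The hook modules are free by Lemma 7. So $B=\bigoplus_\lambda B_\lambda\otimes S^\lambda$ is a finite maximal Cohen–Macaulay $C$-module, and therefore a Cohen–Macaulay ring. ∎

### 5.5 From $B$ to polygraphs

Put
$$D=B\otimes\mathbb C[\hat V^d]\subset\mathbb C[\mathcal G\times\hat V^d].$$
This ring is Cohen–Macaulay. Write a point of $\hat V^d$ as $(c_j+v_j)_{1\le j\le d}$. The formulas
$$x_j(p_i)=c_j+g_i(v_j)$$
make $\mathcal G\times\hat V^d$ a trivial $GL(V)$-torsor over $\operatorname{Spec}S$. They also embed $S$ in $D^{GL(V)}$.

**Lemma 11.** $D$ is free over $P$.

*Proof.* We have $t_i=c_1+\tau_i$, where $\tau_i=g_i(v_1)$ and $\sum\tau_i=0$. It suffices to show that $\tau_1,\dots,\tau_4$ is a regular sequence in the graded ring $B\otimes\mathbb C[V]$. This ring is a Cohen–Macaulay domain of dimension $20$. So we must show that the common zero locus has dimension at most $16$.

A point of $\operatorname{Spec}C$ is a commutative algebra structure on $\hat V$ in which $V$ is traceless. The surjection $\operatorname{Sym}V\to\hat V$ defines a length-five subscheme of $V^*\cong\mathbb A^4$ with barycentre $0$, and this subscheme determines the point.

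By (JK), subschemes with $s$ support points form a locus of dimension at most $4s+3(5-s)$. Fixing the barycentre lowers this by four. Since $B$ is finite over $C$, the corresponding locus in $\operatorname{Spec}B$ has dimension at most $11+s$.

Multiplication by $v$ has characteristic polynomial $\prod_i(X-g_i(v))$ on $\mathcal G$, and hence on all of $\operatorname{Spec}B$. So the vanishing of the $\tau_i$ forces $v_1$ into the nilradical, which has dimension $5-s$. The zero locus therefore has dimension at most $(11+s)+(5-s)=16$. ∎

**Lemma 12.** The map $H\mapsto\hat g^{\otimes\ell}H$ is an isomorphism of $S$-modules
$$(D\otimes\hat V^{\otimes\ell})^{GL(V)}\xrightarrow{\ \sim\ }R(5,\ell;d).$$

*Proof.* The torsor description shows that this map is injective, with values in $S\otimes(\mathbb C^5)^{\otimes\ell}$.

For a polynomial $\phi$ on $\mathbb A^d$, evaluate $\hat\phi=\phi(c_1+v_1,\dots,c_d+v_d)$ in the algebra $D\otimes\hat V$. This element is invariant, and $\hat g\hat\phi=\underline\phi$. So the image contains $R(5,\ell)$.

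For the converse, use reductivity and the first fundamental theorem for $GL(V)$. The invariants are spanned by contractions of copies of
$$v_j\in V,\qquad \beta\in V^*\otimes V^*\otimes V,\qquad g_i\in V^*,$$
multiplied by polynomials in the $c_j$, with the unit $1\in\hat V$ in the remaining tensor positions.

Each of these tensors has at most one output in $V$. So each connected component of a contraction is of one of three kinds:

- a tree with one free output;
- a tree whose output is fed into some $g_i$;
- a cycle of $\beta$'s with trees attached.

Transport everything to $L$ by $g$. Then $v_j$ becomes $\operatorname{pr}(\underline x_j)$, the tensor $\beta$ becomes coordinatewise multiplication followed by $\operatorname{pr}$, and $g_i$ becomes the $i$-th coordinate. Components of the last two kinds are thus elements of $S$, as are the $c_j$. A component of the first kind lies in $R(5,1)$, because $R(5,1)$ is an $S$-subalgebra of $S^5$ that is stable under $\operatorname{pr}$. The whole contraction therefore lies in $R(5,\ell)$. ∎

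**Proposition 13.** For all $d$ and $\ell$, the ring $R(5,\ell;d)$ is free over $P$, and $X_{5,d}$ is Cohen–Macaulay.

*Proof.* By Lemma 12 and the Reynolds operator, $R(5,\ell)$ is a $P$-module summand of $D\otimes\hat V^{\otimes\ell}$. By Lemma 11 it is flat, and hence free.

Cramer's rule gives
$$\Delta(\phi_1,\dots,\phi_5)=\sum_k\pm\,\phi_k(p_1)\,\Delta(1,\phi_1,\dots,\phi_{k-1},\phi_{k+1},\dots,\phi_5).$$
So the charts $\operatorname{Spec}S[J/\Delta]$ with $\Delta=\Delta(1,\phi_2,\dots,\phi_5)\neq0$ cover $X_{5,d}$.

Fix such a chart and put $\delta=\det(1,\hat\phi_2,\dots,\hat\phi_5)\in D$, so that $\Delta=\det(\hat g)\,\delta$. Antisymmetrize Lemma 12 in $r$ blocks of five marks. This shows that multiplication by $\det(\hat g)^r$ identifies the semi-invariants in $D$ having the weight of $\delta^r$ with $J^r$. Hence
$$D[1/\delta]^{GL(V)}=S[J/\Delta].$$

On $\operatorname{Spec}D[1/\delta]$, the $V$-components of $\hat\phi_2,\dots,\hat\phi_5$ form a basis of $V$. This gives an equivariant morphism to the variety of bases of $V$, on which $GL(V)$ acts simply transitively. Therefore
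$$\operatorname{Spec}D[1/\delta]\cong GL(V)\times\operatorname{Spec}S[J/\Delta].$$
The left side is Cohen–Macaulay, so the chart is too. ∎

## 6. Proofs of the theorems

Suppose $d\le2$ or $n\le5$. Then every $R(n,\ell;d)$ is free over $P$ and $X_{n,d}$ is Cohen–Macaulay:

- For $d=2$, this is Haiman's theorem [H].
- For $d=1$, the ideal $J$ is principal, so $X_{n,1}=\mathbb A^n$. The polygraph is defined by the monic equations $\prod_i(z_a-t_i)=0$.
- For $n\le5$, it follows from Proposition 13 and Lemma 1(b), since the Cohen–Macaulay property descends along faithfully flat maps.

By Lemma 1(a),(c), each $J^r$ is then free over $P$, equals $\bigcap I_{ij}^r$, and is integrally closed. So $J$ is radical, and the Rees algebra of $J$ is normal. Hence $X_{n,d}$ is normal. All conditions of Theorem A hold in this case.

If $d\ge3$ and $n\ge6$, they all fail by Corollary 6. This proves Theorem A.

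Theorem B follows from the freeness statement above, Lemma 2 and Corollary 4. ∎
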